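\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\epsilon}{\varepsilon}
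\renewcommand{\phi}{\varphi}

\title{Shrinking targets and recurrence on arbitrary Julia sets\\ and on boundaries of Fatou components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Khintchine-type theorems for discs in the dynamical plane, with no assumptions on critical orbits or on the regularity of the Julia set.

For every rational map of degree at least two, the measure of maximal entropy is exponentially mixing uniformly over all discs. Hence almost every orbit hits any sequence of discs the expected number of times, with the error term of Philipp. The same holds for every equilibrium state of a H\"older potential with a pressure gap, and also for uniformly bounded convex targets unless the Julia set lies in a circle.

Next, Benini, Evdoridou, Fagella, Rippon and Stallard proved shrinking target theorems for forward compositions of inner functions, and expected analogues for general simply connected domains. We prove such analogues for arbitrary simply connected domains, in the stronger form of a counting theorem. For attracting basins and uniformly contracting wandering domains, this gives exact formulae for how closely typical boundary orbits approach a sequence of points, and for how far they stray from interior orbits.

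Finally, we prove a zero--one law for the rate of Poincar\'e recurrence on the boundary of every simply connected invariant attracting basin of a meromorphic function. The case of the unit disc answers a question of Bennett about compositions of inner functions.
\end{abstract}

\section{Introduction}
Consider a transformation that preserves a probability measure, and a sequence of sets $T_n$. If the measures of these sets have a finite sum, then almost every orbit lies in $T_n$ at time~$n$ for only finitely many~$n$. The measure-theoretic part of the shrinking target problem asks whether, for geometrically natural sets, divergence of the sum forces the opposite behaviour, as it does in Khintchine's theorem on Diophantine approximation. The problem owes its name to Hill and Velani \cite{HV}, who studied discs in the Julia sets of expanding rational maps. The model answer is that of Philipp \cite{Philipp}, who counted the visits to arbitrary intervals under several classical maps of $[0,1]$.

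\begin{defn}
A sequence of points $(x_n)$ {\em hits} a sequence of sets $(T_n)$ if $x_n\in T_n$ for infinitely many~$n$. Given $\Phi(N)\to\infty$, we say that $S(N)$ {\em obeys Philipp's law with main term} $\Phi(N)$ if, for every $\epsilon>0$,
\[
S(N)=\Phi(N)+O\big(\Phi(N)^{1/2}(\log\Phi(N))^{3/2+\epsilon}\big)\quad\text{as }N\to\infty.
\]
\end{defn}

In complex dynamics the problem is well understood on the unit circle. Call an inner function {\em centred} if it fixes~$0$. Extending a theorem of Fern\'andez, Meli\'an and Pestana \cite{FMP} on iterates, Benini, Evdoridou, Fagella, Rippon and Stallard \cite[Theorem~D]{BEFRS} proved the following.

\begin{thm}\label{thm:BEFRS}
Let $g_n$ be centred inner functions, $G_n=g_n\circ\dots\circ g_1$ and $\mu_n=1-|g_n'(0)|$. If $(I_n)$ are arcs of $\partial\D$ with lengths $|I_n|\to0$ and $\sum\mu_n|I_n|=\infty$, then $(G_n(\xi))$ hits $(I_n)$ for almost every $\xi\in\partial\D$.
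\end{thm}

Inner functions model the dynamics on simply connected Fatou components. However, the Riemann map of such a component need not extend continuously to the circle, and the points of the circle that correspond to a given disc may form a very complicated set. So results about arcs do not directly tell us which discs an orbit in the Julia set will hit.

This paper has two aims, both concerning targets in the dynamical plane. The first is to prove Philipp's theorem for every rational map. The second is to treat harmonic measure on the boundaries of arbitrary simply connected domains, including Fatou components of transcendental functions.

We begin with rational maps. Let $f$ be rational of degree $d\ge2$, with Julia set~$J$. A H\"older continuous function $\psi:J\to\R$ has a {\em pressure gap} if its topological pressure satisfies $P(\psi)>\sup\psi$. It then has a unique equilibrium state~$\nu$; see \cite{DU,Prz}. The choice $\psi=0$ gives the measure of maximal entropy, which for a polynomial is harmonic measure on~$J$ seen from~$\infty$. By a {\em disc} we mean any open or closed round disc in the Riemann sphere $\Chat$, and straight lines count as circles.

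\begin{thmA}
Let $f$ be any rational map of degree at least two, and let $\nu$ be the equilibrium state of a H\"older potential with a pressure gap.
\begin{itemize}
\item[\rm(a)] There exist $C>0$ and $\theta\in(0,1)$ such that, for every disc $T$ and every Borel set $E$,
\begin{equation}\label{eq:mix}
|\nu(T\cap f^{-n}(E))-\nu(T)\nu(E)|\le C\theta^n\nu(E),\quad\text{for }n\in\N.
\end{equation}
\item[\rm(b)] Let $(T_n)$ be any sequence of discs. If $\sum\nu(T_n)<\infty$, then $\nu$-almost no orbit hits $(T_n)$. If $\sum\nu(T_n)=\infty$, then for $\nu$-almost every $z$ the number of $n\le N$ with $f^n(z)\in T_n$ obeys Philipp's law with main term $\sum_{n\le N}\nu(T_n)$.
\item[\rm(c)] If $J$ is not contained in a circle and $R>0$, then {\rm(a)} and {\rm(b)} also hold with compact convex subsets of $\{z:|z|\le R\}$ in place of discs.
\end{itemize}
\end{thmA}

The discs need not be nested, shrinking, or centred on~$J$. The map may have recurrent critical points, Cremer points or rotation domains, and may be infinitely renormalisable. It is enough that some Birkhoff average of $\psi$ has a pressure gap, since it has the same equilibrium states. For expanding maps this is true of every H\"older potential; see \cite{IRRL}.

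The closest earlier result is due to Huang, Li and Velani \cite{HLV}, who proved (a) and~(b) for Gibbs measures on self-conformal sets, where the dynamics is uniformly expanding. They also showed that \eqref{eq:mix} follows from exponential decay of correlations for H\"older functions, once one has a uniform power bound for the measure of thin neighbourhoods of~$\partial T$. The decay of correlations that we need is a theorem of Haydn \cite{Haydn}, so our task is to prove the power bound without expansion; see Theorem~\ref{thm:thin}. For arbitrary rational maps, related estimates at small scales around {\em almost every} point were obtained by inducing in \cite{PUZ} and \cite{DFSU}. Shrinking targets under non-uniform hyperbolicity assumptions are studied in \cite{Ji}.

We turn to the second aim, and use a version of the setting of \cite{BEFRS2}.

\begin{defn}\label{def:inner}
Let $U_n\subsetneq\C$, $n\ge0$, be simply connected domains, let $f_n:U_{n-1}\to U_n$ be holomorphic and put $F_n=f_n\circ\dots\circ f_1$. Fix $z_0\in U_0$, put $z_n=F_n(z_0)$, and take Riemann maps $\phi_n:\D\to U_n$ with $\phi_n(0)=z_n$. We say that $(F_n)$ is {\em of inner type} if each $g_n=\phi_n^{-1}\circ f_n\circ\phi_{n-1}$ is inner. We write
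\[
G_n=g_n\circ\dots\circ g_1,\qquad \mu_n=1-|g_n'(0)|,\qquad \omega_n=\omega(z_n,\cdot\,,U_n),
\]
where $\omega$ denotes harmonic measure, and call $(F_n)$ {\em uniformly contracting} if $\inf\mu_n>0$. The orbit of the boundary point $\zeta=\phi_0(\xi)$ is defined using radial limits by $F_n(\zeta)=\phi_n(G_n(\xi))$, and `almost every~$\zeta$' means for almost every $\xi\in\partial\D$.
\end{defn}

If the $U_n$ are successive simply connected Fatou components of a rational or transcendental meromorphic function~$f$, then $F_n=f^n$ is of inner type. In this case $F_n(\zeta)$ is the usual iterate $f^n(\zeta)$ almost everywhere, by Lindel\"of's theorem. An invariant attracting basin, with $z_0$ the fixed point, gives a uniformly contracting sequence.

The authors of \cite{BEFRS} remark that they expect some of their results to have analogues in this setting, in particular for wandering domains. The boundaries are now arbitrary, and the literal analogue of Theorem~\ref{thm:BEFRS} for discs is false; see Example~\ref{ex:margin}. It becomes true when the edge of the target is softened by an arbitrarily small fixed proportion. The appropriate condition is conformally invariant.

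\begin{thmB}
Let $(F_n)$ be of inner type and let $H_n:\Chat\to[0,1]$ be Lipschitz functions with
\[
\sup_n\int_{U_n}|\nabla H_n|^2\,dx\,dy<\infty\quad\text{and}\quad \Phi(N):=\sum_{n\le N}\mu_n\int H_n^2\,d\omega_n\to\infty.
\]
Then, for almost every $\zeta\in\partial U_0$, the sum $\sum_{n\le N}\mu_nH_n(F_n(\zeta))^2$ obeys Philipp's law with main term $\Phi(N)$.
\end{thmB}

Write $D(w,r)$ for the open Euclidean disc. Suitable choices of $H_n$ give the next result, in which $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

\begin{thmC}
Let $(F_n)$ be of inner type.
\begin{itemize}
\item[\rm(a)] Let $w_n\in\C$ and $r_n>0$. If $\sum\mu_n\omega_n(D(w_n,r_n))=\infty$, then $\liminf|F_n(\zeta)-w_n|/r_n\le1$ for almost every~$\zeta$. If $(F_n)$ is uniformly contracting, then for almost every~$\zeta$
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\frac{|F_n(\zeta)-w_n|}{r_n}=\inf\Big\{t>0:\sum_{n=1}^\infty\omega_n(D(w_n,tr_n))=\infty\Big\}.
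\end{equation}
\item[\rm(b)] For $r>0$, put $\delta_n(r)=\omega_n(\C\setminus D(z_n,r))$. If $\sum\mu_n\delta_n(r)=\infty$, then $\limsup|F_n(\zeta)-z_n|\ge r$ for almost every~$\zeta$. If $(F_n)$ is uniformly contracting, then for almost every~$\zeta$
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}|F_n(\zeta)-F_n(z_0)|=\sup\Big\{r>0:\sum_{n=1}^\infty\delta_n(r)=\infty\Big\}.
\end{equation}
\end{itemize}
\end{thmC}

Part~(b) is a version, for arbitrary simply connected domains, of the dichotomy of Aaronson \cite{Aar} and Doering and Ma\~n\'e \cite{DM}. Following \cite{BEFRS2}, call the set of $\zeta$ with $|F_n(\zeta)-F_n(z_0)|\to0$ the {\em Denjoy--Wolff set}. For a uniformly contracting wandering domain, this set has full harmonic measure if $\sum\delta_n(r)<\infty$ for every $r>0$, and has measure zero otherwise. A sufficient condition for full measure, namely $\sum\dist(z_n,\partial U_n)^{1/2}<\infty$, was given in \cite[Theorem~C]{BEFRS2}. When $U_n=\D$ and $r\le1$, the quantity $\delta_n(r)$ is comparable to $1-|z_n|$, and we recover the statement about the Denjoy--Wolff set in \cite[Theorem~F]{BEFRS}. The examples in \cite[Section~6]{BEFRS} show that \eqref{eq:liminf} and \eqref{eq:limsup} can fail without uniform contraction.

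Our last result concerns Poincar\'e recurrence, in which the target is centred at the initial point of the orbit. We identify $\Chat$ with the unit sphere in $\R^3$, and write $\chi$ for the chordal distance and $B(x,r)$ for the open chordal disc. On $\partial\D$ we have $\chi(x,y)=|x-y|$.

\begin{thmD}
Let $(F_n)$ be of inner type and uniformly contracting, with $U_n=U$ and $z_n=z_0$ for all~$n$. Put $\omega=\omega_0$ and let $(r_n)$ be any positive sequence.
\begin{itemize}
\item[\rm(a)] For almost every $\zeta\in\partial U$,
\[
\liminf_{n\to\infty}\frac{\chi(F_n(\zeta),\zeta)}{r_n}=
\begin{cases}0,&\text{if }\sum\omega(B(\zeta,r_n))=\infty,\\ \infty,&\text{if }\sum\omega(B(\zeta,r_n))<\infty.\end{cases}
\]
\item[\rm(b)] If $U=\D$, $z_0=0$ and $\sum r_n=\infty$, then for almost every $\zeta$ the number of $n\le N$ with $|F_n(\zeta)-\zeta|<r_n$ obeys Philipp's law with main term $\sum_{n\le N}\omega(B(1,r_n))$.
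\end{itemize}
\end{thmD}

For $U=\D$, Bennett \cite{Bennett} proved the convergence case, and proved the divergence case for iterates of a one-component inner function by means of a Markov partition. Bennett asked whether there is a zero--one criterion for general uniformly contracting compositions of centred inner functions. Theorem~D shows that there is, and its proof uses no partition.

Since harmonic measure on a simply connected domain has dimension one, the critical exponent for recurrence is the same in all cases.

\begin{cor}\label{cor:one}
Let $U$ be a simply connected invariant attracting basin of a rational or transcendental meromorphic function~$f$. Then, for almost every $\zeta\in\partial U$ with respect to harmonic measure and every $\epsilon>0$,
\[
\liminf_{n\to\infty}n\,|f^n(\zeta)-\zeta|=0\quad\text{and}\quad\lim_{n\to\infty}n^{1+\epsilon}|f^n(\zeta)-\zeta|=\infty.
\]
\end{cor}

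One question lies between Theorems~A and~C, and we leave it open. Does Theorem~A, part~(b) hold for harmonic measure on the boundary of every invariant attracting basin of a rational map?

The paper is organised as follows. Section~\ref{sec:prelim} collects the known results that we use. We prove Theorem~A in Section~\ref{sec:A}, Theorems~B and~C in Section~\ref{sec:B}, and Theorem~D and Corollary~\ref{cor:one} in Section~\ref{sec:D}. Section~\ref{sec:ex} contains examples concerning the sharpness of Theorems~A and~C.

\section{Preliminary lemmas}\label{sec:prelim}
The letters $C$ and $c$ denote positive constants whose values may change from line to line. From now on, $\dist$ and $\diam$ refer to the chordal metric, $N_r(E)$ is the open chordal $r$-neighbourhood of~$E$, and $\|f'(z)\|$ is the norm of the derivative in the spherical metric. Integrals and norms on $\partial\D$ are taken with respect to normalised Lebesgue measure, which centred inner functions preserve, by L\"owner's lemma.

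All our counting results come from the following lemma; see \cite[Lemma~1.5]{Harman}.

\begin{lem}[Quantitative Borel--Cantelli lemma]\label{lem:count}
Let $u_n$ be random variables with values in $[0,1]$ and means $a_n\le b_n$. Suppose that $\Psi(N)=\sum_{n\le N}b_n\to\infty$ and
\[
\Var\Big(\sum_{M<n\le N}u_n\Big)\le C\sum_{M<n\le N}b_n,\quad\text{for }0\le M<N.
\]
Then almost surely $\sum_{n\le N}(u_n-a_n)=O\big(\Psi(N)^{1/2}(\log\Psi(N))^{3/2+\epsilon}\big)$ for every $\epsilon>0$.
\end{lem}

In the next lemma, part~(a) is due to Denker, Przytycki and Urba\'nski \cite{DU,Prz,DPU}, and part~(b) to Haydn \cite{Haydn}. Preimages are counted with multiplicity, and $S_n\psi=\sum_{i=0}^{n-1}\psi\circ f^i$.

\begin{lem}[Equilibrium states]\label{lem:eq}
Let $f$, $\psi$ and $\nu$ be as in Theorem~A, and put $P=P(\psi)$.
\begin{itemize}
\item[\rm(a)] The invariant measure $\nu$ has no atoms and has support $J$. We have $\nu=h\sigma$, where $h$ is positive and H\"older continuous on $J$, and $\sigma(f(A))=\int_Ae^{P-\psi}\,d\sigma$ whenever $f$ is injective on the Borel set $A\subset J$. The operator $\cL$ whose powers are given by
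\[
\cL^nu(w)=\frac1{h(w)}\sum_{f^n(z)=w}e^{S_n\psi(z)-nP}h(z)u(z),\quad w\in J,
\]
satisfies $\cL1=1$ and $\int u\cdot(v\circ f^n)\,d\nu=\int(\cL^nu)\,v\,d\nu$ for bounded Borel functions $u,v$.
\item[\rm(b)] There exist $C>0$ and $\theta_0\in(0,1)$ such that
$\sup_J|\cL^nu-\int u\,d\nu|\le C\theta_0^n(\sup|u|+\operatorname{Lip}u)$ for all Lipschitz functions $u$ on $J$ and all $n\in\N$.
\end{itemize}
\end{lem}

The only information that we need about the shape of $J$ is the following; see \cite[Corollary~1 and the paragraph after it]{EvS}, and also \cite{BE}.

\begin{lem}[Smooth Julia sets]\label{lem:EvS}
If a non-empty relatively open subset of the Julia set of a rational map lies in a smooth curve, then the Julia set lies in a circle.
\end{lem}

We also use an inequality of Dufresnoy; see \cite[Theorem~6.1]{Hayman}.

\begin{lem}[Dufresnoy's lemma]\label{lem:Duf}
If $\gamma:\D\to\Chat$ is univalent and its image has spherical area $4\pi A$, where $A<1$, then $|\gamma'(0)|^2/(1+|\gamma(0)|^2)^2\le A/(1-A)$.
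\end{lem}

Finally, we need a form of Pommerenke's mixing estimate. For centred inner functions $g_n$ with $\mu_n=1-|g_n'(0)|$, and $0\le m\le n$, put
\[
G_{m,n}=g_n\circ\dots\circ g_{m+1}\quad\text{and}\quad s(m,n)=\mu_{m+1}+\dots+\mu_n.
\]
We write $\TV(u)$ for the total variation of a function $u$ on $\partial\D$.

\begin{lem}[Pommerenke's mixing lemma]\label{lem:Pom}
There are absolute constants $C,c>0$ such that, for $u$ of bounded variation and $v\in L^1(\partial\D)$,
\[
\Big|\int u\cdot(v\circ G_{m,n})-\int u\int v\Big|\le Ce^{-cs(m,n)}\TV(u)\,\|v\|_1.
\]
\end{lem}
\begin{proof}
By \cite[Lemma~3]{Pom81}, if $G$ is a composition of $k$ centred inner functions whose derivatives at~$0$ have modulus at most $1/2$, then
\[
\Big|\int\one_I\cdot(\one_E\circ G)-\int\one_I\int\one_E\Big|\le Ce^{-ck}\int\one_E,
\]
for all arcs $I$ and measurable sets $E$. By linearity and approximation we can replace $\one_E$ by $v$, with $\|v\|_1$ on the right. We can then pass from $\one_I$ to $u$, because $u$ is a constant plus an integral of indicators of arcs against a measure of total variation at most $\TV(u)$.

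The lemma is trivial if $s(m,n)<1$. Otherwise we group the maps into consecutive blocks, as in \cite[Section~4]{BEFRS}. We can form $k\ge(s(m,n)-1)/2$ blocks in each of which the $\mu_i$ have sum at least~$1$, and then each block has derivative of modulus at most $e^{-1}$ at~$0$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}
Fix $f$, $\psi$ and $\nu$ as in Theorem~A, and put $\tau=\exp(\sup\psi-P)<1$. Constants in this section may depend on $f$, $\psi$ and the number $R$ in Theorem~A, part~(c).

We define a family $\cC$ of compact sets as follows. If $J$ is not contained in a circle, then $\cC$ consists of all sets $\Lambda_1\cup\Lambda_2$, where each $\Lambda_i$ is a circle or a point. If $J$ is contained in a circle, then $\cC$ consists of all sets of one or two points. In both cases $\cC$ is closed under M\"obius maps and Hausdorff limits in~$\Chat$. Theorem~A will follow from the next result.

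\begin{thm}\label{thm:thin}
There exist $C,a>0$ such that
\[
\nu(N_\epsilon(\Gamma))\le C\epsilon^a,\quad\text{for }\epsilon>0\text{ and }\Gamma\in\cC.
\]
If $J$ is not contained in a circle, then this also holds whenever $\Gamma$ is the boundary of a compact convex subset of $\{z:|z|\le R\}$.
\end{thm}

We first show that, outside an exponentially small set, every orbit has many times at which a disc of fixed size can be pulled back univalently. At each corresponding scale, a definite proportion of the nearby mass avoids any given member of~$\cC$. We then show that such a measure cannot concentrate near~$\Gamma$.

\subsection{Univalent pullbacks}
We use two parameters $l\in\N$ and $\rho\in(0,1/4)$, to be chosen shortly. For $z\in J$, let $W_k(z)$ be the component of $f^{-k}(B(f^k(z),4\rho))$ that contains~$z$. Call every point of $J$ {\em $0$-regular}. For $k\ge1$, call $z$ {\em $k$-regular} if
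\begin{itemize}
\item $f(z)$ is $(k-1)$-regular,
\item $W_k(z)$ contains no critical point of $f$, and
\item either $k\le l$ or $W_k(z)$ has spherical area at most $\tau^{k/2}$.
\end{itemize}
If $z$ is $k$-regular and $y=f^k(z)$, then $f^k$ has an inverse branch $\gamma:B(y,4\rho)\to W_k(z)$. If also $k>l$, then Lemma~\ref{lem:Duf} gives an absolute constant $C_1$ such that
\begin{equation}\label{eq:shrink}
\|\gamma'\|\le C_1\tau^{k/4}/\rho\ \text{ on }B(y,3\rho)\quad\text{and}\quad\diam\gamma(B(y,3\rho))\le C_1\tau^{k/4}.
\end{equation}

Let $Y_k$ be the Borel set of points $z\in J$ such that $f(z)$ is $(k-1)$-regular but $z$ is not $k$-regular. We estimate it by the classical count of inverse branches in \cite{FLM,Lyu}. Fix $w\in J$. For $z\in Y_k\cap f^{-k}(w)$, the component $W_k(z)$ contains at most $d$ points of $f^{-k}(w)$, counted with multiplicity. At most $2d-2$ components of $f^{-k}(B(w,4\rho))$ contain a critical point, and at most $4\pi\tau^{-k/2}$ have area exceeding $\tau^{k/2}$. Each preimage has weight at most $C\tau^k$ in $\cL^k$, so
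\begin{equation}\label{eq:Y}
\cL^k\one_{Y_k}\le C_0\tau^{k/2}\quad\text{on }J,
\end{equation}
where $C_0$ does not depend on $k$, $l$ or $\rho$.

Now choose $l$ so large that
\begin{equation}\label{eq:l}
C_1\tau^{l/4}<1\quad\text{and}\quad\tau^{1/32}\Big(1+C_0\sum_{k>l}\tau^{k/4}\Big)<1.
\end{equation}
Let $Z$ be the finite set of images of the critical points under $f,\dots,f^l$. Since $\nu$ has no atoms, there is a Lipschitz function $u\ge0$ which equals $1$ near $Z$ and has $\int u\,d\nu<2^{-9}$. Choose $\rho$ so small that $u=1$ on $V=N_{4\rho}(Z)$. By Lemma~\ref{lem:eq}, there is $p\in\N$ such that
\begin{equation}\label{eq:V}
\cL^n\one_V\le2^{-8}\quad\text{on }J,\text{ for }n\ge p.
\end{equation}

\begin{lem}\label{lem:regular}
For each $N\in\N$, every $x\in J$ outside a set of measure at most $Ce^{-cN}$ is $n$-regular for at least $N/2$ values of $n\in\{1,\dots,N\}$.
\end{lem}
\begin{proof}
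If $x$ is not $n$-regular, then $f^{n-k}(x)\in Y_k$ for some $k$ with $1\le k\le n$. If $k\le l$, then $f^n(x)\in V$. So it suffices to estimate the measures of two sets.

First, consider the points $x$ with $f^n(x)\in V$ for more than $N/4$ values of $n\le N$. For such a point, some residue class modulo~$p$ in $\{1,\dots,N\}$, with $M\ge\lfloor N/p\rfloor$ elements say, contains more than $M/4$ of these values. By repeated use of \eqref{eq:V}, the points that visit $V$ at $q$ prescribed times in one class have measure at most $2^{-8q}$. Each class therefore contributes at most $2^M2^{-2M}$, and the first set has measure at most $p\,2^{-\lfloor N/p\rfloor}$.

Second, consider the points $x$ for which more than $N/4$ values of $n\le N$ admit some $k\in(l,n]$ with $f^{n-k}(x)\in Y_k$. The union of the corresponding intervals $(n-k,n]$ has length greater than $N/4$. A minimal subcover splits into two families of disjoint intervals, so we can select disjoint intervals $(n_i-k_i,n_i]$ with $\sum k_i>N/8$. For a fixed family of this kind, applying \eqref{eq:Y} to the intervals from left to right gives
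\[
\nu\Big(\bigcap_if^{-(n_i-k_i)}(Y_{k_i})\Big)\le\prod_iC_0\tau^{k_i/2}\le\tau^{N/32}\prod_iC_0\tau^{k_i/4}.
\]
A family is specified by assigning to each $n\le N$ either nothing or an integer $k>l$. Summing over all families, we find that the second set has measure at most $\tau^{N/32}(1+C_0\sum_{k>l}\tau^{k/4})^N$. This decays exponentially, by \eqref{eq:l}.
\end{proof}

\subsection{Scales at which the measure avoids circles}

\begin{lem}\label{lem:compact}
For each $\rho_1\in(0,\rho)$ there exists $\delta_0>0$ with the following property. If $y\in J$, $\gamma:B(y,3\rho)\to B(\gamma(y),1)$ is univalent and $\Lambda\in\cC$, then
\[
\nu\big(\{z\in B(y,\rho_1):\dist(\gamma(z),\Lambda)>\delta_0\|\gamma'(y)\|\}\big)\ge\delta_0.
\]
\end{lem}
\begin{proof}
Suppose that the inequality fails with $\delta_0=1/i$ for some $y_i$, $\gamma_i$ and $\Lambda_i$, for every $i\in\N$. After rotating the sphere we can assume that $\gamma_i(y_i)=0$. The numbers $s_i=\|\gamma_i'(y_i)\|$ are bounded, by Schwarz's lemma. By Koebe's theorem we can pass to a subsequence along which $y_i\to y\in J$, the maps $\gamma_i/s_i$ converge locally uniformly to a univalent map $\gamma:B(y,2\rho)\to\C$, and $\Lambda_i/s_i\to\Lambda\in\cC$.

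We claim that $\gamma(J\cap B(y,\rho_1))\not\subset\Lambda$. Otherwise, a non-empty relatively open subset of $J$ is mapped into one of the two pieces of~$\Lambda$. This piece is not a point, since $J$ is perfect. It is not a circle either, by Lemma~\ref{lem:EvS} and the definition of~$\cC$.

So there is an open disc $\Delta$ centred on $J$, with $\overline\Delta\subset B(y,\rho_1)$ and $\gamma(\overline\Delta)\cap\Lambda=\emptyset$. For large $i$ we have $\Delta\subset B(y_i,\rho_1)$ and $\dist(\gamma_i(\Delta),\Lambda_i)\ge cs_i$, with $c>0$ independent of~$i$. Since $\nu(\Delta)>0$, this is a contradiction.
\end{proof}

Put $r_j=2^{-j}$. Given $\delta\in(0,1)$, we call $j\in\N$ a {\em good scale} for $x\in J$ if
\begin{equation}\label{eq:good}
\nu\big(B(x,r_j)\setminus N_{\delta r_j}(\Lambda)\big)\ge\delta\,\nu(B(x,2r_j)),\quad\text{for all }\Lambda\in\cC.
\end{equation}

\begin{lem}\label{lem:good}
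There exists $\delta\in(0,1)$ such that, for each $N\in\N$, every $x\in J$ outside a set of measure at most $Ce^{-cN}$ has at least $cN$ good scales in $\{1,\dots,N\}$.
\end{lem}
\begin{proof}
Suppose that $x$ is $n$-regular, with $n>l$. Put $y=f^n(x)$, let $\gamma$ be the inverse branch of $f^n$ with $\gamma(y)=x$, and put $s=\|\gamma'(y)\|$. By \eqref{eq:shrink} and \eqref{eq:l}, $\gamma$ maps $B(y,3\rho)$ into $B(x,1)$. So Koebe's theorem gives an absolute constant $c_1\in(0,1)$ such that
\[
B(x,c_1\rho s)\subset\gamma(B(y,\rho))\quad\text{and}\quad\chi(\gamma(z),x)\le s\chi(z,y)/c_1,\ \text{ for }z\in B(y,\rho).
\]
Define $j=j(n)\ge1$ by $c_1\rho s/4<r_j\le c_1\rho s/2$, and put $\rho_1=c_1^2\rho/4$. Then
\begin{equation}\label{eq:sandwich}
\gamma(B(y,\rho_1))\subset B(x,r_j)\subset B(x,2r_j)\subset\gamma(B(y,\rho)).
\end{equation}
The point $f^{n-k}(x)$ is $k$-regular for each $k\le n$. Hence, by \eqref{eq:shrink} and the H\"older continuity of $\psi$, the oscillation of $S_n\psi\circ\gamma$ on $J\cap B(y,\rho)$ is bounded independently of $x$ and~$n$. By Lemma~\ref{lem:eq}, part~(a),
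\[
C^{-1}\nu(A)\le e^{nP-S_n\psi(x)}\nu(\gamma(A))\le C\nu(A),\quad\text{for Borel sets }A\subset B(y,\rho).
\]
Apply this to $B(y,\rho)$ and to the set in Lemma~\ref{lem:compact}. Using \eqref{eq:sandwich} and $r_j\le s$, we obtain \eqref{eq:good} with $\delta$ independent of $x$ and~$n$.

It remains to count the scales $j(n)$. Since $s\ge(\sup\|f'\|)^{-n}$, we have $j(n)\le C_2n$ for some constant~$C_2$. Suppose that $x$ is also $(n+k)$-regular, where $k>l$, and that $j(n+k)=j(n)$. Then $f^n(x)$ is $k$-regular, so \eqref{eq:shrink} gives
\[
\rho\,\tau^{-k/4}/C_1\le\|(f^k)'(f^n(x))\|\le2.
\]
Thus $k$ is bounded, and each scale arises from a bounded number of times~$n$. The result follows from Lemma~\ref{lem:regular}, applied with $\lfloor N/C_2\rfloor$ in place of~$N$. Small values of $N$ are absorbed into the constant~$C$.
\end{proof}

For convex targets we need one further fact.

\begin{lem}\label{lem:convex}
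For each $\eta>0$ there exists $K(\eta)$ with the following property. If $T\subset\C$ is compact and convex and $x\in\partial T$, then for all but $K(\eta)$ integers $j$ the set $\partial T\cap D(x,2^{-j})$ lies within Euclidean distance $\eta2^{-j}$ of a union of two lines.
\end{lem}
\begin{proof}
Let $Q=\{z:|z|\le2\}$. We claim that there exists $\eta'>0$ such that, if $S$ is a closed convex set containing~$0$, and $S\cap Q$ and $2S\cap Q$ are at Hausdorff distance at most $\eta'$, then $\partial S\cap\D$ lies within $\eta$ of two lines.

If not, take counterexamples $S_i$ with $\eta'\to0$ and $S_i\cap Q\to S_\infty$. The set $2S_i\cap Q$ is the image of $2(S_i\cap Q)$ under the radial retraction onto~$Q$, so $S_\infty=2S_\infty\cap Q$. Thus $S_\infty$ is the intersection of $Q$ with a closed convex cone, whose boundary lies in two lines. Supporting half-planes pass to the limit, so every limit of points of $\partial S_i\cap\D$ lies on the boundary of this cone. This is a contradiction.

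Now assume that $x=0$. The sets $Q_j=2^jT\cap Q$ increase with~$j$. Hence those $Q_j$ that are at Hausdorff distance more than $\eta'$ from $Q_{j+1}$ are mutually $\eta'$-separated. Their number is bounded in terms of $\eta'$, because the non-empty compact subsets of $Q$ form a compact metric space. For all other $j$, apply the claim to $S=2^jT$.
\end{proof}

\subsection{Completion of the proof}
The weighted argument below is in the spirit of the estimates for mean porous sets and measures in \cite{KR,BS}. We use Lipschitz weights, so no nested family of partitions is required.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Fix $\Gamma$, and let $X_j$ be the set of $x\in J$ such that $\dist(x,\Gamma)<r_j$ and
\begin{equation}\label{eq:X}
\nu\big(B(x,r_j)\setminus N_{\delta r_j/2}(\Gamma)\big)\ge\delta\,\nu(B(x,2r_j)).
\end{equation}
For a constant $t\in(0,1]$ to be chosen, put
\[
\beta_j(z)=\max\{0,1-\dist(z,X_j)/r_j\}\quad\text{and}\quad v_j=\exp\Big(t\sum_{1\le i<j}\beta_i\Big),
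\]
where $\beta_j=0$ if $X_j$ is empty. Since $\beta_i$ is $1/r_i$-Lipschitz, $v_j$ varies by a factor of at most $e^4$ on any disc of radius $2r_j$.

Take a maximal $r_j$-separated subset $\{x_k\}$ of $X_j$. The discs $B(x_k,2r_j)$ cover $\{\beta_j>0\}$. The sets $B(x_k,r_j)\setminus N_{\delta r_j/2}(\Gamma)$ have bounded overlap, and they lie in
\[
A_j=\{z:\delta r_j/2\le\dist(z,\Gamma)<2r_j\}.
\]
So \eqref{eq:X} gives $\int\beta_jv_j\,d\nu\le C\int_{A_j}v_j\,d\nu$. Now
\[
v_{N+1}=1+\sum_{j=1}^Nv_j(e^{t\beta_j}-1)\le1+2t\sum_{j=1}^N\beta_jv_j.
\]
Also $v_j\le v_{N+1}$ for $j\le N$, and no point lies in more than $1+\log_2(4/\delta)$ of the sets~$A_j$. Hence
\[
\int v_{N+1}\,d\nu\le1+C_3t\int v_{N+1}\,d\nu,
\]
where $C_3\ge1$ does not depend on $\Gamma$, $N$ or $t$. Taking $t=1/(2C_3)$ gives $\int v_{N+1}\,d\nu\le2$. Therefore the points that belong to at least $q$ of the sets $X_1,\dots,X_N$ lie in a set of measure at most $2e^{-tq}$.

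Suppose now that $x\in J\cap N_{r_N}(\Gamma)$ has at least $cN$ good scales $j\le N$. If $\Gamma\in\cC$, then $x\in X_j$ for all these~$j$. If $\Gamma$ bounds a convex set, take $x'\in\Gamma$ with $\chi(x,x')<r_N$. The chordal and Euclidean metrics are comparable on bounded sets. So, by Lemma~\ref{lem:convex}, for all but a bounded number $K$ of the scales $j$ there is $\Lambda\in\cC$ with $\Gamma\cap B(x',3r_j)\subset N_{\delta r_j/2}(\Lambda)$. For such $j\le N$,
\[
B(x,r_j)\cap N_{\delta r_j/2}(\Gamma)\subset N_{\delta r_j}(\Lambda),
\]
and \eqref{eq:good} implies \eqref{eq:X}. In both cases $x$ belongs to at least $cN-K$ of the sets $X_1,\dots,X_N$. By Lemma~\ref{lem:good},
\[
\nu(N_{r_N}(\Gamma))\le Ce^{-cN}+2e^{-t(cN-K)},\quad\text{for }N\in\N,
\]
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We approximate indicators by Lipschitz functions, as in \cite{HLV}. Suppose first that $J$ is not contained in a circle, and let $T$ be a disc or a convex set as in part~(c). For $0<\epsilon\le1$, the functions
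\[
u^-=\min\{1,\dist(\cdot,\Chat\setminus T)/\epsilon\}\quad\text{and}\quad u^+=\max\{0,1-\dist(\cdot,T)/\epsilon\}
\]
are $1/\epsilon$-Lipschitz, satisfy $u^-\le\one_T\le u^+$, and agree outside $N_\epsilon(\partial T)$. By Lemma~\ref{lem:eq}, part~(b) and Theorem~\ref{thm:thin}, with $\epsilon=\theta_0^{n/2}$,
\begin{equation}\label{eq:disc}
\sup_J|\cL^n\one_T-\nu(T)|\le C\theta_0^n/\epsilon+C\epsilon^a\le C\theta^n,
\end{equation}
for some $\theta<1$. If $J$ lies in a circle $\Sigma$ and $T$ is a disc, then $T\cap\Sigma$ has at most two boundary points in~$\Sigma$. The same argument, carried out in $\Sigma$, again gives \eqref{eq:disc}. Integrating \eqref{eq:disc} over $E$ proves \eqref{eq:mix}.

By \eqref{eq:mix} and invariance, the covariance of $\one_{T_m}\circ f^m$ and $\one_{T_n}\circ f^n$ is at most $C\theta^{n-m}\nu(T_n)$ for $m\le n$. So Lemma~\ref{lem:count} applies with $a_n=b_n=\nu(T_n)$ when $\sum\nu(T_n)=\infty$. The convergent case is the first Borel--Cantelli lemma.
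\end{proof}

\begin{rem}
For the measure of maximal entropy, \eqref{eq:disc} says that the proportion of the $d^n$ preimages of any point $w\in J$ that lie in $T$ is $\nu(T)+O(\theta^n)$, uniformly in $w$ and~$T$.
\end{rem}

\section{Proofs of Theorems B and C}\label{sec:B}
Let $\phi:\D\to U$ be a Riemann map and $H:\Chat\to\R$ be Lipschitz, and let $h=H\circ\phi$ on $\partial\D$. Then the Fourier coefficients of $h$ satisfy
\begin{equation}\label{eq:Dir}
2\pi\sum_{k\in\mathbb Z}|k|\,|\hat h(k)|^2\le\int_U|\nabla H|^2\,dx\,dy.
\end{equation}
Indeed, this holds for the function $\xi\mapsto H(\phi(r\xi))$, $r<1$, by Dirichlet's principle and conformal invariance. We then let $r\to1$, using bounded convergence and Fatou's lemma.

Inequality \eqref{eq:Dir} takes the place of the extremal length estimates by which Makarov \cite{Mak} compared discs with arcs. The function $h$ need not have bounded variation, so Lemma~\ref{lem:Pom} does not apply to it directly. However, its square splits into pieces to which that lemma does apply.

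\begin{lem}\label{lem:split}
Let $h:\partial\D\to[0,1]$ satisfy $\sum|k||\hat h(k)|^2\le L$, and put $a=\int h^2$. Then $h^2=\sum_{j\ge0}e_j$ in $L^2$, where
\[
|e_j|\le1,\qquad\|e_j\|_1\le C2^{-j}a,\qquad\TV(e_j)\le C2^j,
\]
and $C$ depends only on $L$.
\end{lem}
\begin{proof}
We can assume that $a>0$. Put $K_j=\lceil4^j/a\rceil$, and let $h_j$ be the Fej\'er mean of $h$ with multipliers $\max\{0,1-|k|/K_j\}$. Then $0\le h_j\le1$ and $\|h_j\|_2^2\le a$. By Parseval's identity,
\[
\|h-h_j\|_2^2\le L/K_j\quad\text{and}\quad\|h_j'\|_2^2\le LK_j.
\]
The Cauchy--Schwarz inequality now gives
\[
\|h^2-h_j^2\|_1\le2\sqrt{aL/K_j}\le C2^{-j}a\quad\text{and}\quad\TV(h_j^2)\le4\pi\sqrt{aLK_j}\le C2^j.
\]
Take $e_0=h_0^2$ and $e_j=h_j^2-h_{j-1}^2$ for $j\ge1$.
\end{proof}

The point is that the bound on the variation does not depend on the size~$a$ of the target.

\begin{thm}\label{thm:var}
Let $(F_n)$ be of inner type, and let $H_n:\Chat\to[0,1]$ be Lipschitz with $\int_{U_n}|\nabla H_n|^2\,dx\,dy\le L$. Put $a_n=\int H_n^2\,d\omega_n$. Then, for all $N$ and all weights $t_n\in[0,\mu_n]$,
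\[
\Var\Big(\sum_{n\le N}t_nH_n(F_n(\zeta))^2\Big)\le C\sum_{n\le N}t_na_n,
\]
where $C$ depends only on $L$.
\end{thm}
\begin{proof}
Put $h_n=H_n\circ\phi_n$, so that $H_n(F_n(\zeta))=h_n(G_n(\xi))$ and $\int h_n^2=a_n$. By \eqref{eq:Dir} we can write $h_n^2=\sum_je_{n,j}$ as in Lemma~\ref{lem:split}. For $m\le n$, the covariance of $e_{m,j}\circ G_m$ and $e_{n,j}\circ G_n$ equals that of $e_{m,j}$ and $e_{n,j}\circ G_{m,n}$. By Lemma~\ref{lem:Pom} and the trivial bound $2\|e_{n,j}\|_1$, its modulus is at most
\[
C2^{-j}a_n\min\{1,2^je^{-cs(m,n)}\}.
\]
For fixed $n$ and each integer $i\ge0$, the sum of $\mu_m$ over those $m\le n$ with $i\le s(m,n)<i+1$ is at most~$2$. Hence
\[
\sum_{m\le n}t_m\min\{1,2^je^{-cs(m,n)}\}\le2\sum_{i\ge0}\min\{1,2^je^{-ci}\}\le C(j+1),
\]
and so
\[
\Var\Big(\sum_{n\le N}t_n\,e_{n,j}\circ G_n\Big)\le C(j+1)2^{-j}\sum_{n\le N}t_na_n.
\]
Take square roots and sum over $j$, using Minkowski's inequality.
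\end{proof}

\begin{proof}[Proof of Theorem~B]
Apply Theorem~\ref{thm:var} with $t_n=0$ for $n\le M$ and $t_n=\mu_n$ for $n>M$. Then use Lemma~\ref{lem:count} with $u_n=\mu_nH_n(F_n(\zeta))^2$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
For part~(a), fix $t>1$. Let $H_n$ be the continuous function which equals $1$ on $D(w_n,r_n)$, vanishes outside $D(w_n,tr_n)$, and is affine in $|w-w_n|$ in between. Its Dirichlet integral is $\pi(t+1)/(t-1)$. If $\sum\mu_n\omega_n(D(w_n,r_n))=\infty$, then Theorem~B shows that, for almost every $\zeta$, we have $H_n(F_n(\zeta))>0$ infinitely often. Thus $\liminf|F_n(\zeta)-w_n|/r_n\le t$, and we let $t\to1$ along a sequence.

If $\inf\mu_n>0$, then applying this to rational multiples of $(r_n)$ shows that the left side of \eqref{eq:liminf} is at most the right side. The reverse inequality follows from the first Borel--Cantelli lemma, since $F_n(\zeta)$ has distribution~$\omega_n$.

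Part~(b) is proved in the same way, using the functions $1-H_n$, where $H_n$ is defined as above with $w_n=z_n$ and $r_n=r/t$.
\end{proof}

\section{Proof of Theorem D}\label{sec:D}
In this section $U_n=U$, $z_n=z_0$ and $\inf\mu_n>0$. We take all the Riemann maps $\phi_n$ equal to one map $\phi$, and $\partial U$ denotes the boundary in~$\Chat$. Constants may depend on $U$, $z_0$ and $\inf\mu_n$. We first note that, although $\omega$ need not be doubling, the series in Theorem~D is insensitive to constant factors in the radii.

\begin{lem}\label{lem:scale}
Let $(r_n)$ be a positive sequence. For $\omega$-almost every $x$, if $\sum\omega(B(x,r_n))<\infty$, then $\sum\omega(B(x,2r_n))<\infty$.
\end{lem}
\begin{proof}
Fix $A>0$ and let $\omega'$ be the restriction of $\omega$ to the set where the first sum is at most~$A$. For $r>0$, partition $\R^3$ into cubes $Q$ of side $r/2$. Each cube is within $2r$ of a bounded number of others, so
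\[
\int\omega'(B(x,2r))\,d\omega'(x)\le C\sum_Q\omega'(Q)^2\le C\int\omega'(B(x,r))\,d\omega'(x).
\]
Hence $\sum\omega'(B(x,2r_n))<\infty$ for $\omega'$-almost every~$x$. By the Besicovitch density theorem \cite[Chapter~2]{Mattila}, we have $\inf_{r>0}\omega'(B(x,r))/\omega(B(x,r))>0$ for $\omega'$-almost every~$x$. Now let $A\to\infty$.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:scale}, for $\omega$-almost every fixed centre $w_n=w$, the right side of \eqref{eq:liminf} is $0$ or~$\infty$. So for such $w$, almost every orbit hits the discs $D(w,r_n)$ themselves if and only if their harmonic measures have infinite sum.
\end{rem}

The next lemma allows us to replace the initial point of the orbit, in its role as the centre of the target, by an independent random point.

\begin{lem}[Decoupling]\label{lem:dec}
Let $K_n:\partial U\times\partial U\to[-1,1]$ be $6n^5$-Lipschitz in each variable, with $\int K_n(x,y)\,d\omega(y)=0$ for all~$x$. For $0\le M<N$, put $S(x,\xi)=\sum_{M<n\le N}K_n(x,\phi(G_n(\xi)))$. Then
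\[
\int S(\phi(\xi),\xi)^2\,d\xi\le4\iint S(x,\xi)^2\,d\xi\,d\omega(x)+C\sum_{M<n\le N}n^{-2},
\]
where $d\xi$ denotes normalised Lebesgue measure and $C$ does not depend on $(K_n)$, $M$ or $N$.
\end{lem}
\begin{proof}
We first pass to trigonometric polynomials. Put $d_n=n^{14}$, let $\kappa_n$ be the Fej\'er kernel with multipliers $\max\{0,1-|k|/d_n\}$, and let $Q_n(\xi,\eta)$ be the convolution of $K_n(\phi(\xi),\phi(\eta))$ with $\kappa_n$ in each variable. Then
\[
|K_n(\phi(\xi),\phi(\eta))-Q_n(\xi,\eta)|\le6n^5(b_n(\xi)+b_n(\eta)),
\]
where $b_n(\xi)=\int\kappa_n(\alpha)\chi(\phi(\alpha\xi),\phi(\xi))\,d\alpha$. Regard $\phi$ as taking values in $\R^3$, and apply \eqref{eq:Dir} to the three coordinate functions. By Jensen's inequality and Parseval's identity,
\[
\|b_n\|_2^2\le2\sum_k\min\{1,|k|/d_n\}|\hat\phi(k)|^2\le C/d_n.
\]
So replacing $K_n$ by $Q_n$ causes an error of $L^2$ norm at most $Cn^{-2}$, for any joint distribution of $(\xi,\eta)$ with Lebesgue marginals. It is therefore enough to show that, for $m\le n$,
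\begin{equation}\label{eq:dec}
\Big|\int Q_m(\xi,G_m(\xi))Q_n(\xi,G_n(\xi))\,d\xi-\iint Q_m(\xi',G_m(\xi))Q_n(\xi',G_n(\xi))\,d\xi\,d\xi'\Big|\le Cn^{-3}.
\end{equation}

The polynomial $Q_n$ has degree less than $d_n$ in each variable, coefficients of modulus at most~$1$, and no terms that are constant in~$\eta$. Expand both products in \eqref{eq:dec}. The terms of total degree zero in the first variable agree, and the other terms vanish in the double integral. Hence the left side is at most $16d_n^4$ times the largest modulus of an integral
\[
I=\int\xi^jG_m(\xi)^kG_n(\xi)^l\,d\xi,\quad\text{where }0<|j|<2d_n,\ |k|<d_n,\ l\ne0.
\]
We estimate $I$ in two ways. Put $v(\eta)=\eta^kG_{m,n}(\eta)^l$, so that $I=\int\xi^jv(G_m(\xi))\,d\xi$. Since $j\ne0$, Lemma~\ref{lem:Pom} gives $|I|\le Cd_ne^{-cm}$.

Next, the functional $u\mapsto\int\xi^ju(G_m(\xi))\,d\xi$ has norm at most $1$ on $L^1$, so it is given by integration against a function $q$ with $|q|\le1$. It vanishes on $u(\eta)=\eta^i$ for $|i|>|j|$, because $G_m^{|i|}$ has a zero of order at least $|i|$ at~$0$. Thus $q$ is a trigonometric polynomial of degree at most~$|j|$, and Bernstein's inequality gives $\TV(q(\eta)\eta^k)\le Cd_n$. Since $l\ne0$, Lemma~\ref{lem:Pom} yields
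\[
|I|=\Big|\int q(\eta)\eta^kG_{m,n}(\eta)^l\,d\eta\Big|\le Cd_ne^{-c(n-m)}.
\]
One of $m$ and $n-m$ is at least $n/2$. So the left side of \eqref{eq:dec} is at most $Cd_n^5e^{-cn/2}$, which proves \eqref{eq:dec}.
\end{proof}

\begin{proof}[Proof of Theorem~D]
For part~(a), we show that, for any positive sequence $(r_n)$ and almost every~$\zeta$,
\begin{itemize}
\item[(i)] if $\sum\omega(B(\zeta,2r_n))<\infty$, then $\chi(F_n(\zeta),\zeta)<r_n$ only finitely often;
\item[(ii)] if $\sum\omega(B(\zeta,r_n))=\infty$, then $\chi(F_n(\zeta),\zeta)<2r_n$ infinitely often.
\end{itemize}
Part~(a) then follows by applying these statements and Lemma~\ref{lem:scale} to the sequences $(2^ir_n)$, $i\in\mathbb Z$.

Assume first that $r_n\ge n^{-4}$. Put $\Theta(t)=\min\{1,\max\{0,2-t\}\}$, fix an integer $A\ge4$, and define
\[
k_n(x,y)=\Theta\Big(\frac{\chi(x,y)}{r_n}\Big)^2,\quad a_n(x)=\int k_n(x,y)\,d\omega(y),\quad t_n(x)=\Theta\Big(\frac{a_1(x)+\dots+a_n(x)}A\Big).
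\]
Then $Z(x):=\sum_nt_n(x)a_n(x)\le2A$. The functions $k_n$ and $a_n$ are $2n^4$-Lipschitz and $t_n$ is $2n^5$-Lipschitz, so Lemma~\ref{lem:dec} applies to $K_n(x,y)=t_n(x)(k_n(x,y)-a_n(x))$.

For fixed $x$, the function $\Theta(\chi(x,\cdot)/r_n)$ has Dirichlet integral at most~$4\pi$. By Theorem~\ref{thm:var}, with the weights $t_n(x)\inf_m\mu_m$, we have $\int S(x,\xi)^2\,d\xi\le CA$ for every~$x$. Put
\[
Y(\zeta)=\sum_{n=1}^\infty t_n(\zeta)k_n(\zeta,F_n(\zeta)).
\]
Lemma~\ref{lem:dec} and Fatou's lemma now give
\begin{equation}\label{eq:YZ}
\int(Y(\zeta)-Z(\zeta))^2\,d\xi\le CA,\quad\text{where }\zeta=\phi(\xi),
\end{equation}
and $C$ does not depend on $A$. In particular, $Y$ is finite almost everywhere.

Under the hypothesis of (i), we have $\sum a_n(\zeta)\le A$ for some~$A$. Then $t_n(\zeta)=1$ for all $n$, and the conclusion follows because $Y(\zeta)$ is finite. Under the hypothesis of (ii), we have $Z(\zeta)\ge A-1$ for every~$A$. By \eqref{eq:YZ} and Chebyshev's inequality, all such $\zeta$ outside a set of measure $C/A$ satisfy
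\[
\sum_{n=1}^\infty k_n(\zeta,F_n(\zeta))\ge Y(\zeta)\ge A/2.
\]
Letting $A\to\infty$ proves (ii).

For general $(r_n)$, we use Beurling's estimate $\omega(B(x,r))\le Cr^{1/2}$; see \cite[Chapter~III]{GM}. It shows that replacing $r_n$ by $\max\{r_n,n^{-4}\}$ preserves the hypotheses of (i) and~(ii). This gives (i) at once. It also gives (ii), since by (i) we have $\chi(F_n(\zeta),\zeta)<2n^{-4}$ only finitely often, for almost every~$\zeta$.

For part~(b), put $a_n=\omega(B(1,r_n))$, so $\sum a_n=\infty$. Choose piecewise linear functions $u_n^\pm:\partial\D\to[0,1]$, with slopes at most $n^2$ and total variation at most~$2$, such that $u_n^-\le\one_{B(1,r_n)}\le u_n^+$ and $\int u_n^\pm=a_n+O(n^{-2})$. Take $K_n(x,y)=u_n^\pm(y/x)-\int u_n^\pm$. By Lemma~\ref{lem:Pom},
\[
\int S(x,\xi)^2\,d\xi\le C\sum_{M<n\le N}(a_n+n^{-2}),\quad\text{for every }x\in\partial\D,
\]
and by Lemma~\ref{lem:dec} the same bound holds for $\int S(\xi,\xi)^2\,d\xi$. It therefore holds for the variance of $\sum_{M<n\le N}u_n^\pm(F_n(\xi)/\xi)$.

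It remains to find the means of these terms. The inner function $F_n(z)/z$ takes the value $F_n'(0)=O(e^{-cn})$ at~$0$. By L\"owner's lemma, its boundary values are distributed according to harmonic measure at that point, so the means are $a_n+O(n^{-2})$. Lemma~\ref{lem:count}, with $b_n=a_n+Cn^{-2}$, shows that both sums $\sum_{n\le N}u_n^\pm(F_n(\xi)/\xi)$ obey Philipp's law with main term $\sum_{n\le N}a_n$. The number of returns lies between them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
After a M\"obius conjugation in the rational case, Theorem~D applies with $z_0$ the attracting fixed point. The chordal and Euclidean metrics are comparable near any finite point~$\zeta$.

By Makarov's theorem \cite{Mak}, for $\omega$-almost every $x$ and every $\eta>0$ we have $\omega(B(x,r))\le r^{1-\eta}$ for all small~$r$. So $\sum\omega(B(x,n^{-1-\epsilon}))<\infty$, which gives the second statement.

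For the first, we must show that $\sum\omega(B(x,1/n))=\infty$ almost everywhere. The measure $\omega$ is carried by a set of $\sigma$-finite length \cite{Pom86}. If the sum were finite on a set of positive measure, then it would be at most some constant $A$ on a compact set $E$ of finite length with $\omega(E)>0$. Then $\int\chi(x,y)^{-1}\,d\omega(y)\le A+1$ for $x\in E$, so $\omega|_E$ would have finite $1$-energy. This is impossible on a set of finite length; see \cite[Theorem~8.7]{Mattila}.
\end{proof}

\section{Examples}\label{sec:ex}
Both examples use the same subsets of the circle. For $j\ge0$, let $I_j$ be an open arc of normalised length $2^{-j-1}$. With $g(z)=z^2$, put
\[
E_n=g^{-(2^{j+1}-n)}(I_j),\quad\text{for }2^j\le n<2^{j+1}.
\]
Each $E_n$ is a finite union of open arcs with the same measure as $I_j$, so the measures of the sets $E_n$ have infinite sum. On the other hand, for $n$ in this range, $g^n(\xi)\in\overline{E_n}$ if and only if $g^{2^{j+1}}(\xi)\in\overline{I_j}$. By the first Borel--Cantelli lemma, almost no orbit $(g^n(\xi))$ hits $(\overline{E_n})$.

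Our first example shows that the hypothesis on $J$ in Theorem~A, part~(c) cannot be omitted.

\begin{ex}[Sharpness of Theorem~A]
For $f(z)=z^2$ and its measure of maximal entropy $\nu$, there are compact convex sets $T_n\subset\overline\D$ with $\sum\nu(T_n)=\infty$ which $\nu$-almost no orbit hits.
\end{ex}
\begin{proof}
Let $T_n$ be the convex hull of $\overline{E_n}$. Then $T_n\cap\partial\D=\overline{E_n}$.
\end{proof}

The second shows that in Theorem~C, part~(a) we cannot conclude that orbits hit the discs $D(w_n,r_n)$ themselves.

\begin{ex}[Sharpness of Theorem~C]\label{ex:margin}
There is a uniformly contracting forward composition of proper maps between smooth Jordan domains such that $\sum\omega_n(\D)=\infty$, and yet, for almost every $\zeta$, we have $F_n(\zeta)\in\D$ only finitely often.
\end{ex}
\begin{proof}
Choose $q_n$ holomorphic in $\D$ and smooth on $\overline\D$, with real part negative on $E_n$ and zero on $\partial\D\setminus E_n$. For small $\epsilon_n>0$, the map $\phi_n(z)=z\exp(\epsilon_nq_n(z))$ is close to the identity in $C^1(\overline\D)$, so it maps $\D$ conformally onto a smooth Jordan domain~$U_n$. Let $\phi_0$ be the identity, $z_0=0$ and $f_n=\phi_n\circ g\circ\phi_{n-1}^{-1}$. Then $\mu_n=1$ for all $n$. For $\xi\in\partial\D$, we have $\phi_n(\xi)\in\D$ if and only if $\xi\in E_n$, and the result follows.
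\end{proof}

\end{document}
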